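\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\Hv}{H_{\rm vac}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}

\begin{document}
\title{The Cauchy problem for the Toda law\\ on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the Toda equation on the square lattice of
Santini, Nieszporski and Doliwa. For arbitrary data on a half-plane, the equation
reduces to a sequence of linear harmonic chains. The solution exists for all
positive times whenever the associated 5-point operator is initially nonnegative;
neither smallness nor decay is required. For every finitely supported perturbation
of the vacuum we give the $\tau$-function as an explicit Pfaffian of bounded size.
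If the vacuum operator is strictly positive, this Pfaffian converges along a ray to
a positive multiple of the perturbation determinant. It follows that nonnegativity
is an exact threshold: data just beyond it blow up in finite time. We also exhibit a
nonsingular rational travelling wave.
\end{abstract}

\section{Introduction}

The Toda chain $\ddot Q_m=\Delta_me^{\Delta_mQ_{m-1}}$ \cite{Toda}, where
$\Delta_mf_m=f_{m+1}-f_m$, has a global solution for all bounded initial data
\cite{Teschl}. Santini, Nieszporski and Doliwa \cite{SND} extended it to the square
lattice:
\begin{equation}\label{toda}
\begin{gathered}
C_{m,n}\frac{d}{dt}\frac{\dot Q_{m,n}}{C_{m,n}}
=\Delta_m\big(C_{m,n}C_{m-1,n}e^{\Delta_mQ_{m-1,n}}\big)
+\Delta_n\big(C_{m,n}C_{m,n-1}e^{\Delta_nQ_{m,n-1}}\big),\\
C_{m+1,n+1}/C_{m,n}=e^{-\Delta_m\Delta_nQ_{m,n}} .
\end{gathered}
\end{equation}
They found a Lax pair and Darboux--B\"acklund transformations (DBTs), and used them
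to construct shock waves and a singular rational solution.

In this paper we pass from particular solutions of (\ref{toda}) to solutions with
prescribed initial data. The second equation fixes $C$ only up to a function of $m-n$
and $t$, so a boundary condition is needed. We require the solution to coincide, on
the half-plane $m+n\le0$, with a given background. The basic background is the
\emph{vacuum} $Q=Pt$, $C=1$, with $P$ a real constant. Put $h=e^Q$, $p=\dot Q/C$, and
consider the symmetric operator
\begin{equation}\label{H}
(Hv)_{m,n}=(hpv)_{m,n}-(hv)_{m+1,n}-(hv)_{m,n+1}-h_{m,n}(v_{m-1,n}+v_{m,n-1}).
\end{equation}
We prove the following results.
\begin{itemize}
\item[i)] If $H(0)\ge0$, the solution exists for all $t\ge0$. The data may be large
and need not decay (Theorem~\ref{t:global}).
\item[ii)] If the data differ from the vacuum at $k$ sites, the $\tau$-function is an
explicit Pfaffian of size at most $4k$ (Theorem~\ref{t:pf}).
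\item[iii)] For such data and $P>4$, the $\tau$-function tends along a ray to a
positive multiple of the perturbation determinant of $H(0)$ (Theorem~\ref{t:lim}).
Consequently i) is sharp: the set $\{H(0)\ge0\}$ is exactly the connected component
of the vacuum in the set of data with a global solution (Theorem~\ref{t:sharp}).
\end{itemize}
In \S2 we reduce (\ref{toda}) to linear equations; in \S3, \S4 and \S5 we prove i),
ii) and iii); in \S6 we give a nonsingular rational solution.

We remark that the later work on (\ref{toda}) concerns its algebraic structure.
Further flows on the square and triangular lattices, with their DBTs, were
constructed in \cite{SDN}. The link between the 5-point scheme and the discrete
Moutard equation, and algebro-geometric solutions of the scheme, are in \cite{DGNS}.
Pfaffian solutions of a related Lotka--Volterra system are in \cite{HLNY}. We know of
no earlier result on the Cauchy problem for (\ref{toda}).

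The idea that the sign of a Schr\"odinger operator separates global existence from
blow-up comes from the Novikov--Veselov equation, for which it is conjectured in
\cite{CMMPSS}. For that equation, global existence for decaying data with a
nonnegative operator was proved by inverse scattering in \cite{MP}, and examples of
blow-up are in \cite{TT}. Our proofs do not use these results.

\section{The 2D Toda lattice as a sequence of linear chains}

We use the coordinates $j=m-n$ (the \emph{column}) and $s=m+n$ (the \emph{level}). A
point $(j,s)\in{\mathbb Z}^2$ is a \emph{site} of the lattice if $j+s$ is even, and
the centre of a \emph{face} if $j+s$ is odd. Shifts are denoted by compass
subscripts:
\[
f_N=f(j,s+1),\quad f_S=f(j,s-1),\quad f_E=f(j+1,s),\quad f_W=f(j-1,s).
\]
Thus a site is surrounded by the faces $N,S,E,W$, and its neighbouring sites are
$NE,NW,SE,SW$.

Put $\alpha=C/h$ and $\beta=Ch$. The second equation (\ref{toda}) becomes
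\begin{equation}\label{ab}
\beta=\alpha_{SS}\,h_{SE}\,h_{SW},\qquad \alpha=\beta/h^2 .
\end{equation}
The first reads $\dot p=(\beta_{NE}+\beta_{NW})/h-h(\alpha_{SE}+\alpha_{SW})$.
Eliminating $\beta_{NE}$ and $\beta_{NW}$ by (\ref{ab}), we obtain
\begin{equation}\label{chain}
\dot h=\beta p,\qquad \dot p=\alpha_{SE}(h_{EE}-h)+\alpha_{SW}(h_{WW}-h).
\end{equation}
On each level, (\ref{chain}) is a \emph{linear} harmonic chain for $e^Q$, whose masses
and spring constants are determined by the lower levels.

We call a solution \emph{regular} on a level if $Q$, $\log C$ and $p$ are there $C^1$
functions of $t$ with values in the real space $\ell^\infty$. In the Cauchy problem
we are given a background, regular on the levels $s\le0$ for $t\ge0$, and initial
values of $Q$ and $p$ on the levels $s\ge1$, bounded on each level. One solves
(\ref{chain}) for $s=1,2,\dots$ in turn. At each stage this is a linear equation in
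$\ell^\infty$ with bounded coefficients. Hence the regular solution is unique, and it
can cease to exist only if $\inf_jh$ reaches zero on some level. We call the solution
\emph{global} if it is regular on all levels for all $t\ge0$.

For a function $v$ on the sites we always write
\[
u=hv,\qquad U=u_{NE}+u_{NW},\qquad D=v_{SE}+v_{SW},
\]
so that $Hv=pu-U-hD$. In the gauge $v=(-1)^{m+n}e^{-Q/2}\psi$, the Lax pair of
\cite{SND} is $Hv=0$, $\dot u=\beta D$. We need its compatibility in the following
form. Since $\dot h=\beta p$,
\begin{equation}\label{lax1}
\dot u=\beta D\quad\Longleftrightarrow\quad \dot v+\alpha U=-\alpha\,Hv .
\end{equation}
If $\dot u=\beta D$ on the levels $s$ and $s+1$, then on the level $s$ we have
$\frac d{dt}(Hv)=\dot pu-\dot U-h\dot D$. By (\ref{ab}),
$\dot u_{NE}=\alpha_{SE}(uh_{EE}+u_{EE}h)$, and similarly for $\dot u_{NW}$. Therefore
(\ref{chain}) gives
\begin{equation}\label{lax2}
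\frac d{dt}(Hv)=-h\big[(\dot v+\alpha U)_{SE}+(\dot v+\alpha U)_{SW}\big].
\end{equation}

An \emph{eigenfunction above the level $r$} is a function $v$ on the sites $s\ge r$,
of at most exponential growth on each level, such that
\begin{equation}\label{eig}
\dot v=-\alpha U\quad(s\ge r),\qquad \dot u=\beta D\quad(s>r).
\end{equation}
By (\ref{lax1}) it satisfies $Hv=0$ for $s>r$. Conversely, every initial value of such
growth with $Hv=0$ for $s>r$ determines a unique eigenfunction. Indeed, $v$ on the
level $r$ and $u$ on the level $r+1$ obey a closed linear system with bounded
coefficients, the higher levels follow by quadratures, and (\ref{lax2}) preserves
$Hv=0$.

Eigenfunctions produce solutions of the chain. Let $\sigma=\pm1$ alternate along the
sites of the level $r$. Then
\begin{equation}\label{k}
k=\sigma hv,\qquad \pi=\sigma(pv-U/h)
\end{equation}
solve on that level the same linear system (\ref{chain}) as $(h,p)$. In fact
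$\dot k=\beta\pi$ is immediate, and
\[
\dot\pi=\sigma(\dot pv-\dot U/h)=\alpha_{SE}(k_{EE}-k)+\alpha_{SW}(k_{WW}-k).
\]

\section{Global solutions for large data}

We write $H\ge0$ if $\langle v,Hv\rangle\ge0$ for all finitely supported $v$ on the
whole lattice.

\begin{theorem}\label{t:global}
Suppose that the background fields $Q,C,p$ are bounded on $\{s\le0\}\times[0,T]$ for
every $T$. If $H(0)\ge0$, the solution of the Cauchy problem is global. Moreover
$\dot Q>0$ at every site for all $t\ge0$.
\end{theorem}

The vacuum and the shock waves of \cite{SND} satisfy the boundedness assumption. For
the vacuum itself, $H\ge0$ means $P\ge4$.

\begin{proof}
There is a function $v>0$ with $H(0)v\ge0$. This is the discrete
Allegretto--Piepenbrink theorem \cite{HK}, and we recall the argument. The restriction
of $H(0)$ to a finite square has a positive lowest eigenvector. Extended by zero, it
satisfies $H(0)v\ge0$ in the square. This inequality bounds the value of $v$ at each
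neighbour of a site $x$ by a constant times $v(x)$, with a constant independent of the
square. Normalize $v=1$ at the origin, let the squares grow, and take a pointwise
convergent subsequence. On the half-plane $s\le0$ the constants are uniform, so there
and on the level $1$ we have $v=O(e^{\kappa(|j|+|s|)})$ for some $\kappa$.

Let $v$ evolve by $\dot u=\beta D$, and put $w=Hv$. By (\ref{lax1}) and (\ref{lax2}),
\begin{equation}\label{coop}
\dot u=\beta\big[(u/h)_{SE}+(u/h)_{SW}\big],\qquad
\dot w=h\big[(\alpha w)_{SE}+(\alpha w)_{SW}\big].
\end{equation}
We first consider the equation for $u$ on $s\le1$ and that for $w$ on $s\le0$. They
are linear with bounded nonnegative coefficients. So they are uniquely solved, in the
above weighted space, by Picard series with nonnegative terms. Hence $u>0$ for
$s\le1$ and $w\ge0$ for $s\le0$, for all $t\ge0$.

Now let $s\ge1$. Suppose that, for all $t\ge0$, the solution is regular and $w\ge0$
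below the level $s$, and $u>0$ up to the level $s$. The linear system (\ref{chain}) on
the level $s$ has a solution for all $t\ge0$. Let $[0,T)$ be the maximal interval on
which $\inf_jh>0$. On this interval, (\ref{coop}) gives $u>0$ on the level $s+1$ and
$w\ge0$ on the level $s$. Therefore
\[
pu=w+U+hD>0 .
\]
So $\dot h=\beta p>0$, whence $h(t)\ge h(0)$ and $T=\infty$. This completes the
induction. The last inequality holds on every level, and gives $\dot Q=Cp>0$.
\end{proof}

We remark that this positivity is related to that of the star--triangle moves on
resistor networks, as studied in \cite{LP}.

\section{Superposed DBTs and the explicit solution}

For two eigenfunctions $\varphi,\chi$ above the level $r$, write
$a\wedge b=a^\varphi b^\chi-a^\chi b^\varphi$. A \emph{potential}
$\Sigma(\varphi,\chi)$ is a function on the faces $s\ge r$ such that
\begin{equation}\label{pot}
\begin{gathered}
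\Sigma_N-\Sigma_E=v\wedge u_{NE},\qquad \Sigma_N-\Sigma_W=-v\wedge u_{NW}
\qquad\text{at sites},\\
\dot\Sigma=\beta_N\,v_E\wedge v_W\qquad\text{at faces}.
\end{gathered}
\end{equation}
For $s>r$ the last expression also equals $\alpha_S\,u_E\wedge u_W$. The spatial
equations are compatible because $Hv=0$ implies $v\wedge U=D\wedge u$. They are
compatible with the temporal one by (\ref{eig}). So a potential exists and is unique
up to a constant.

The next lemma is a vectorial form of the superposition formula of \cite{SND}. The
Pfaffian structure of iterated Moutard transformations is well known
\cite{AN,NS,Dol,HLNY}. We give a proof because we need the precise formulas.

\begin{lemma}\label{l:dbt}
Let $\Theta$ be a column of an even number of eigenfunctions above the level $r$. Let
$\Sigma$ be a skew matrix of their potentials, and suppose that $\rho=\Pf\Sigma>0$.
Then
\[
\tilde h=h\frac{\rho_N}{\rho_S},\quad
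\tilde\beta=\beta\frac{\rho_E\rho_W}{\rho_S^2}\quad(s>r),\qquad
\tilde\alpha=\alpha\frac{\rho_E\rho_W}{\rho_N^2}\quad(s\ge r)
\]
solve (\ref{chain}) for $s>r$. Eigenfunctions and potentials transform as
\begin{equation}\label{dbt}
\tilde\varphi=\varphi-\big(\Sigma(\varphi,\Theta)\Sigma^{-1}\big)_N\,\Theta,\qquad
\tilde\Sigma(\tilde\varphi,\tilde\chi)
=\Sigma(\varphi,\chi)-\Sigma(\varphi,\Theta)\Sigma^{-1}\Sigma(\Theta,\chi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bv$ be the column $(\Theta,\varphi,\chi)$, let $\bu=h\bv$, and let $\hat\Sigma$
be the matrix of potentials of $\bv$. It satisfies (\ref{pot}) with
$a\wedge b=ab^T-ba^T$. On faces define the row
$\ell=\ell^\varphi=(-\Sigma(\varphi,\Theta)\Sigma^{-1},1,0)$, and define $\ell^\chi$
similarly.

For a site $x$, the number $\rho\,\ell\bv(x)$ is the Pfaffian of the potential matrix
of $(\Theta,\varphi)$ bordered by the values of $(\Theta,\varphi)$ at $x$. Crossing an
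edge at $x$ changes $\hat\Sigma$ by a term $\bv(x)\wedge a$, which row and column
operations with the border remove. Hence
\begin{equation}\label{inv}
\rho\,\ell\bv(x)\ \text{ is the same on all faces adjacent to }x .
\end{equation}
In particular, $\tilde v=\ell_N\bv$ gives $\tilde u=\tilde h\tilde v=\ell_S\bu$.

Let $[a,b]=a_\Theta^T\Sigma^{-1}b_\Theta$, where the subscript selects the
$\Theta$-components. Adding $a\wedge b$ to $\hat\Sigma$ multiplies $\rho$ by
$1-[a,b]$. By (\ref{pot}), at a site,
\[
\begin{gathered}
\rho_E/\rho_N=1-[\bu_{NE},\bv]_N,\qquad \rho_W/\rho_N=1+[\bu_{NW},\bv]_N,\\
\rho_E/\rho_S=1+[\bv_{SE},\bu]_S,\qquad \rho_W/\rho_S=1-[\bv_{SW},\bu]_S .
\end{gathered}
\]
If $d\hat\Sigma/dt=a\wedge b$, then $\dot\ell\,c=-(\ell a)[b,c]+(\ell b)[a,c]$ for
every column $c$. Using (\ref{eig}), (\ref{pot}) and then (\ref{inv}), we find
\[
\begin{gathered}
\frac{d\tilde v}{dt}=-\alpha\Big(\frac{\rho_W}{\rho_N}\ell_N\bu_{NE}
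+\frac{\rho_E}{\rho_N}\ell_N\bu_{NW}\Big)=-\tilde\alpha\tilde U,\\
\frac{d\tilde u}{dt}=\beta\Big(\frac{\rho_W}{\rho_S}\ell_S\bv_{SE}
+\frac{\rho_E}{\rho_S}\ell_S\bv_{SW}\Big)=\tilde\beta\tilde D .
\end{gathered}
\]

The rows $\ell^\varphi\hat\Sigma$ and $\ell^\chi\hat\Sigma$ have zero
$\Theta$-components. Therefore
\[
\tilde\Sigma_N-\tilde\Sigma_E
=\ell^\varphi_N(\hat\Sigma_N-\hat\Sigma_E)(\ell^\chi_E)^T,\qquad
\frac{d\tilde\Sigma}{dt}=\ell^\varphi\frac{d\hat\Sigma}{dt}(\ell^\chi)^T ,
\]
and likewise with $W$ in place of $E$. By (\ref{inv}), these are the equations
(\ref{pot}) for the transformed fields.

Finally, the new coefficients satisfy (\ref{ab}) identically. Define $\tilde p$ by the
first equation (\ref{chain}). Then $\tilde H\tilde v=0$ for $s>r$, by (\ref{lax1}). The
computation leading to (\ref{lax2}) now shows that the second equation (\ref{chain})
holds wherever $\tilde u\ne0$. Given $s>r$, take $\varphi$ vanishing below the level
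$s$, with $u=\pm1$ alternating on the level $s$, and take $\Sigma(\varphi,\Theta)=0$ on
the level $s-1$. Then $\tilde u=\pm1$ on the level $s$.
\end{proof}

We now choose the eigenfunctions so as to match the initial data. From here on the
background is the vacuum. The initial values $(h^0,p^0)$ equal $(1,P)$ outside a finite
set $\Lambda$ of sites in $s\ge1$. At $t=0$ the vacuum operator $\Hv$ is $P$ minus the
adjacency operator. For $x\in\Lambda$ put
\[
d_x=P\delta_x-\delta_{x_{SE}}-\delta_{x_{SW}},\qquad
M_x=\begin{pmatrix}c_x&\nu_x\\ \nu_x&0\end{pmatrix},
\]
where $\nu_x=h^0_x-1$ and $c_x=h^0_xp^0_x-P-2\nu_xP$. List the functions
$\delta_x,d_x$ as $f_1,f_2,\dots$, and let $M=\bigoplus_xM_x$. By (\ref{H}),
\begin{equation}\label{V}
V:=H(0)-\Hv=\sum_{a,b}M_{ab}\,f_af_b^T .
\end{equation}

For finitely supported $f$, let $R^+f$ be the solution of $\Hv v=f$ that vanishes on
all sufficiently low levels and far to the left. It is found uniquely, level by level,
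and grows polynomially on each level. Define $R^-f$ in the same way, vanishing far to
the right. If $x=(j_x,s_x)$, then $R^\pm\delta_x$ is supported in $s>s_x$,
$\pm(j-j_x)>0$. From $R^\pm\Hv\delta_x=\delta_x$ we get
\begin{equation}\label{Rd}
R^\pm d_x=\delta_x+R^\pm\delta_{x_{NE}}+R^\pm\delta_{x_{NW}} .
\end{equation}
So $R^\pm d_x$ is supported in $\pm(j-j_x)\ge0$, and equals $\delta_x$ for
$s\le s_x+1$. For $f_a\in\{\delta_x,d_x\}$, let $\theta^\pm_a$ be the vacuum
eigenfunction above the level $s_x$ with initial value $R^\pm f_a$.

These eigenfunctions are explicit. Put $b=P/2$ and
\[
\mu=\sqrt{(b^2-\omega^2)(b^2-4-\omega^2)},\qquad
X=\frac{b^2-\omega^2-\mu}{2(b+\omega)},\qquad
Y=\frac{b^2-\omega^2+\mu}{2(b+\omega)},
\]
with $\mu\sim\omega^2$ at infinity. Then $X\sim-\omega$ and $Y\sim1/\omega$. The
functions $\mu$ and $q=X/Y$ are even, and
\begin{equation}\label{XY}
\begin{gathered}
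X+Y=b-\omega,\qquad X^{-1}+Y^{-1}=b+\omega,\qquad X(-\omega)Y(\omega)=1,\\
q-q^{-1}=-\mu,\qquad dq/q=2\omega\,d\omega/\mu .
\end{gathered}
\end{equation}
For a site $z$ with lattice coordinates $(m,n)$, let $\cE^+(z;\omega)=X^mY^n$ and
$\cE^-(z;\omega)=Y^mX^n$. Integrating over a large circle, define
\begin{equation}\label{psi}
\psi^\pm(z,t)=\frac1{2\pi i}\oint\cE^\pm(z;\omega)\,e^{\omega t}\,\frac{d\omega}{\mu}.
\end{equation}
By (\ref{XY}), $e^{-bt}\psi^\pm$ solves (\ref{eig}). At $t=0$ it vanishes for
$\pm j\le0$, because the integrand is $O(\omega^{-2})$. It vanishes on the level $0$,
because the integrand is even. On that level
$U=-\frac1{4\pi i}\oint q^{\pm m}dq/q=-\delta_0$. Thus the eigenfunction with initial
value $R^\pm\delta_x$ is $e^{-bt}\psi^\pm(z-x,t)$, and the one for $d_x$ follows by
linearity.

Introduce the potentials $\Sigma^{\pm}_{ab}=\Sigma(\theta^\pm_a,\theta^\pm_b)$ and
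$K_{ab}=\Sigma(\theta^+_a,\theta^-_b)$, normalized at $t=0$ by
\begin{equation}\label{norm}
\begin{aligned}
\Sigma^+_{ab}&=0,&K_{ab}&=\langle f_a,R^-f_b\rangle&&\text{far to the left},\\
\Sigma^-_{ab}&=0,&K_{ab}&=\langle R^+f_a,f_b\rangle&&\text{far to the right}.
\end{aligned}
\end{equation}
The two conditions on $K$ agree. Indeed, by (\ref{pot}) the increment of $K_{ab}$ from
left to right is $-\sum v\wedge U$, summed over a level. By Green's formula on the
half-plane below, this is $\langle R^+f_a,f_b\rangle-\langle f_a,R^-f_b\rangle$.

\begin{theorem}\label{t:pf}
For a face $y$, retain only the sites of $\Lambda$ whose level does not exceed that of
$y$, and put
\begin{equation}\label{tau}
\tau(y,t)=\frac1{\prod_xh^0_x}\,
\Pf\begin{pmatrix}M\Sigma^+M&I+MK\\-(I+MK)^T&\Sigma^-\end{pmatrix}(y,t),
\end{equation}
where the sign of the Pfaffian is chosen so that it equals $1$ for $M=0$. The solution
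of the Cauchy problem is
\begin{equation}\label{sol}
Q=Pt+\log\frac{\tau_N}{\tau_S},\qquad C=\frac{\tau_E\tau_W}{\tau_N\tau_S}.
\end{equation}
It is global if and only if $\tau>0$ on all faces for all $t\ge0$. Otherwise
$Q\to-\infty$ at some site in finite time.
\end{theorem}

\begin{proof}
On each level, $\theta_a^\pm=O(e^{\pm\kappa j})$ for every $\kappa>0$, since
(\ref{eig}) preserves these weighted spaces. Hence $\Sigma^\pm=O(e^{\pm\kappa j})$ for
every $\kappa>0$, and $K(t)-K(0)=O(e^{-|j|})$. Each term of the Pfaffian contains as
many entries of $\Sigma^+$ as of $\Sigma^-$. So on each level $\tau$ is an entire
function of $t$ with values in $\ell^\infty$, and $\tau(t)-\tau(0)=O(e^{-|j|})$ locally
uniformly in $t$.

We first prove (\ref{sol}) on any finite number of levels, for small $t$. Starting from
the vacuum, we install the data one site at a time, in order of nondecreasing level. Let
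$x$ be the next site, let $r=s_x$, and give $\delta_x,d_x$ the indices $1,2$. We apply
Lemma~\ref{l:dbt} to
\[
\Theta=\big(M_x(\theta^+_1,\theta^+_2)^T,\ \theta^-_1,\ \theta^-_2\big),\qquad
\Sigma=\begin{pmatrix}M_x\Sigma^+M_x&B\\-B^T&\Sigma^-\end{pmatrix},\qquad B=I+M_xK .
\]
Here the eigenfunctions and the $2\times2$ blocks of potentials are those produced by
the previous steps. The induction hypothesis is that they still have their original
initial values. Put $\lambda=h^0_x=1+\nu$, dropping the index $x$ on $c$ and $\nu$. Then
\begin{equation}\label{rho}
\rho=1+cK_{11}+\nu(K_{12}+K_{21})
+\nu^2\big(K_{12}K_{21}-K_{11}K_{22}+\Sigma^+_{12}\Sigma^-_{12}\big).
\end{equation}
We multiply $\tau$ by $\rho/\lambda$ on the levels $s\ge r$. We must show that this
gives a solution, whose data change only at $x$.

\smallskip\noindent
a) \emph{The level $r$.} On the faces of the levels $r$ and $r+1$, the potentials depend
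only on $v$ at the level $r$ and $u$ at the level $r+1$. There $\theta_2^+=\theta_2^-$
for all $t$, by (\ref{Rd}). With (\ref{norm}), this gives on these faces
\[
K_{22}=P,\qquad \Sigma^+_{12}=K_{12}-1,\qquad \Sigma^-_{12}=1-K_{21}.
\]
Put $Z=K_{12}+K_{21}-1$. Since $c-\nu^2P=\lambda(p^0_x-\lambda P)$, formula (\ref{rho})
reduces to
\[
\rho/\lambda=1+(p^0_x-\lambda P)K_{11}+\nu Z .
\]
Now $K_{11}$ and $Z$ are potentials of the pairs $(\vartheta,\theta^-_1)$ and
$(\vartheta,\theta^-_2)$, where $\vartheta=\theta_1^+-\theta_1^-$. Both vanish far to
the left at $t=0$. On the level $r$, the eigenfunction $\vartheta$ has $v=0$ and
$u_{NE}=-\sigma$ for all $t$, where $\sigma$ alternates and $\sigma(x)=1$. By
(\ref{pot}), $K_{11}=Z=0$ on the faces of the level $r$, while at its sites
$(K_{11})_N=\sigma\theta_1^-$ and $Z_N=\sigma\theta_2^-$.

Thus $\rho=\lambda$ on the level $r$. The lower levels, and the coefficients of the
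chain on the level $r$, do not change. On the level $r$, $h$ is replaced by
\[
h+(p_x^0-\lambda P)\,\sigma h\theta_1^-+\nu\,\sigma h\theta_2^- .
\]
By (\ref{k}), $\sigma h\theta^-_1$ and $\sigma h\theta^-_2$ solve the chain, with
initial values $(0,\delta_x)$ and $(\delta_x,P\delta_x)$. So the new $h$ solves the
chain, and its data change only at $x$, from $(1,P)$ to $(h^0_x,p^0_x)$. The equations
on the levels $s>r$ hold by Lemma~\ref{l:dbt}.

\smallskip\noindent
b) \emph{The initial values on the higher levels.} Let $t=0$. A potential involving
$\theta_1^+$ keeps its far left value for $j\le j_x$, and one involving $\theta_2^+$
keeps it for $j<j_x$. The mirror statements hold for $\theta^-_1,\theta^-_2$. Hence
$K_{11}=0$ everywhere, and
\[
\begin{array}{llll}
j<j_x:&K_{12}=1,\ K_{21}=0,&\Sigma^+=0,&\rho=\lambda;\\
j=j_x:&K_{12}=K_{21}=1,&\Sigma^+=\Sigma^-=0,&\rho=\lambda^2;\\
j>j_x:&K_{12}=0,\ K_{21}=1,&\Sigma^-=0,&\rho=\lambda .
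\end{array}
\]
So $\rho>0$ for small $t$. Also $\rho$ is initially constant on each column, so $h(0)$
is unchanged for $s>r$.

Let $\varphi$ be an eigenfunction whose potentials are normalized so that
$\Sigma(\theta^+_a,\varphi)=0$ far to the left and $\Sigma(\theta^-_a,\varphi)=0$ far to
the right, for $a=1,2$. The eigenfunctions $\theta^\pm_b$ of all later sites have this
normalization, by (\ref{norm}), because $\langle f_a,R^\pm f_b\rangle=0$. In the column
$j$, the vectors $\Theta$ and $\Sigma(\Theta,\varphi)$ lie in the space of vectors
$(M_xa^+,a^-)$, $a^\pm\in{\mathbb R}^2$, with
\[
a^+=0\ \ (j<j_x),\qquad a_1^+=a_1^-=0\ \ (j=j_x),\qquad a^-=0\ \ (j>j_x).
\]
The bilinear form $\Sigma^{-1}$ vanishes on this space. For $j\ne j_x$, one diagonal
block of $\Sigma$ is zero, and so the opposite diagonal block of $\Sigma^{-1}$ is zero.
For $j=j_x$, the form is a multiple of $(B^{-1}M_x)_{22}=\nu(B^{-1})_{21}$, which is
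zero because $B_{21}=\nu K_{11}=0$.

Consequently, both correction terms in (\ref{dbt}) vanish at $t=0$ for such
eigenfunctions. This propagates the induction hypothesis. Comparing
$\tilde H\tilde\varphi=0$ with $H\varphi=0$, for arbitrary $\varphi$, shows that $p(0)$
is also unchanged for $s>r$.

\smallskip\noindent
c) \emph{Conclusion.} By (\ref{dbt}), the successive matrices $\Sigma$ are the diagonal
blocks of the successive Schur complements of the matrix in (\ref{tau}). So the product
of the factors $\rho/\lambda$ is (\ref{tau}). After clearing denominators, the equations
(\ref{chain}) for (\ref{sol}) are identities between entire functions of $t$, and so
they hold for all $t$. By uniqueness, (\ref{sol}) is the regular solution up to the
level $s$ as long as $\tau>0$ up to the level $s+1$.

Finally, $\tau(0)>0$, and on each level $\tau\to1$ as $|j|\to\infty$, locally uniformly
in $t$. If $\tau$ has a zero with $t>0$, take the lowest level on which this happens and
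the first such time. At the site just below the zero, $Q\to-\infty$.
\end{proof}

\section{The long time limit and the threshold of blow-up}

In this section $P>4$, so that $G=\Hv^{-1}$ is a bounded positive operator on $\ell^2$.
The data are as in Theorem~\ref{t:pf}.

\begin{theorem}\label{t:lim}
Let $j$ be fixed, $s\to\infty$ and $t=2s/P+O(1)$. Then, on the faces $y=(j,s)$,
\[
\tau(y,t)\longrightarrow\frac{\det(I+VG)}{\prod_{x\in\Lambda}h^0_x}.
\]
\end{theorem}

The proof uses the method of double contour integrals, as in \cite{OR}.

\begin{proof}
By (\ref{V}) and (\ref{tau}), it suffices to show that $\Sigma^\pm_{ab}\to0$ and
$K_{ab}\to\langle f_a,Gf_b\rangle$. By bilinearity we may take $f_a=\delta_x$ and
$f_b=\delta_{x'}$.

\smallskip\noindent
a) \emph{The contour.} The functions $\mu,X,Y$ are holomorphic and nonzero outside the
two cuts $\pm[\sqrt{b^2-4},b]$. At a site $(j,s)$,
\[
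|\cE^\pm e^{\omega s/b}|=|q|^{\pm j/2}\,L(\omega)^s,\qquad
L(\omega)=\Big|\frac{b-\omega}{b+\omega}\Big|^{1/2}|e^{\omega/b}|=\frac1{L(-\omega)} .
\]
Write $\omega/b=\xi+i\eta$ with $\xi>0$. Then $L-1$ has the sign of $\eta^2-\phi(\xi)$,
where $\phi(\xi)=2\xi\coth2\xi-1-\xi^2$. We have $\phi(\xi)\le\xi^2/3$ and $\phi(2)<0$,
while $\phi(\xi)/\xi^2$ is continuous and positive on $[0,1]$.

Let $\gamma_+$ be the boundary of the triangle with vertices $0$ and
$b(1+\epsilon)(1\pm i\epsilon)$, with $\epsilon>0$ small. Let $\gamma_-$ be the boundary
of the triangle with vertices $0$ and $-2b(1\pm i)$. Each encloses one cut, so the
circle in (\ref{psi}) can be replaced by $\gamma=\gamma_+\cup\gamma_-$, positively
oriented. By the above inequalities, $L<1$ on $\gamma\setminus\{0\}$.

By dominated convergence, $\psi^\pm(z-x,t)\to0$ when $z$ stays at a bounded distance
from $y$. By (\ref{pot}), the limits of the potentials therefore do not depend on the
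column. We take the column of $y$ far to the left.

\smallskip\noindent
b) \emph{The double integral.} Let $\Sigma$ be $\Sigma^+_{ab}$ (upper signs) or $K_{ab}$
(lower signs). Integrating (\ref{pot}) in time gives
\[
\begin{gathered}
\Sigma(y,t)-\Sigma(y,0)=\frac1{(2\pi i)^2}\oint_\gamma\oint_\gamma
F(\omega,\omega')\,\frac{e^{(\omega+\omega')t}-1}{\omega+\omega'}\,d\omega\,d\omega',\\
F=\cE^+(y_W-x;\omega)\,\cE^\pm(y_W-x';\omega')\,
\frac{q(\omega)-q(\omega')^{\pm1}}{\mu(\omega)\mu(\omega')} .
\end{gathered}
\]
The contours $\gamma$ and $-\gamma$ meet only at $0$, along distinct rays. So
$1/(\omega+\omega')$ is integrable on $\gamma\times\gamma$, and the two terms of the
numerator can be separated. The term with the exponential tends to zero by dominated
convergence.

In the other term we integrate first in $\omega$, by residues outside $\gamma$. There is
no residue at infinity, since $F=O(\omega^{-2})$ when $y$ is to the left of $x$. For
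$\omega'\neq0$, the pole $\omega=-\omega'$ lies outside $\gamma$ exactly when
$\omega'\in\gamma_-$. So this term equals
$\frac1{2\pi i}\oint_{\gamma_-}F(-\omega',\omega')\,d\omega'$. By (\ref{XY}), the
integrand is $0$ for the upper signs and $-\cE^-(x-x';\omega')/\mu$ for the lower signs.
With (\ref{norm}) we obtain $\Sigma^+_{ab}\to0$ and $K_{ab}\to g(x-x')$, where
\[
g(z)=(R^-\delta_0)(z)-\frac1{2\pi i}\oint_{\gamma_-}\cE^-(z;\omega)\frac{d\omega}\mu .
\]
The reflection $j\to-j$ gives $\Sigma^-_{ab}\to0$.

\smallskip\noindent
c) \emph{Identification of $g$.} Clearly $\Hv g=\delta_0$. For $s\le0$ only the integral
remains. For $s\ge0$, by (\ref{psi}),
$g=\frac1{2\pi i}\oint_{\gamma_+}\cE^-d\omega/\mu$. In each case collapse the contour
onto its cut, where $1/\mu$ is integrable and $|q|=1$. We have $|XY|\le1$ on the right
cut and $|XY|\ge1$ on the left one, so $|\cE^-|\le1$ in both cases. Hence $g$ is
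bounded. Since $P>4$, $\Hv$ is invertible on $\ell^\infty$, and so $g=G\delta_0$.
\end{proof}

\begin{theorem}\label{t:sharp}
Let $P>4$, and consider finitely supported perturbations of the vacuum.
\begin{itemize}
\item[i)] If $H(0)$ is invertible and has an odd number of negative eigenvalues, counted
with multiplicity, then $Q\to-\infty$ at some site in finite time.
\item[ii)] Among the data supported in a fixed finite set, $\{H(0)\ge0\}$ has an open
neighbourhood in which the solution is global if and only if $H(0)\ge0$. The set
$\{H(0)\ge0\}$ is the connected component of the vacuum in the set of data with a global
solution.
\item[iii)] $H(0)\ge0$ if and only if the solution is global and remains global under
every increase of finitely many of the $p^0_x$.
\end{itemize}
\end{theorem}

\begin{proof}
i) We have $G^{1/2}H(0)G^{1/2}=I+G^{1/2}VG^{1/2}$. This operator is invertible and has
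as many negative eigenvalues as $H(0)$. So $\det(I+VG)<0$. By Theorem~\ref{t:lim},
$\tau$ takes negative values, and Theorem~\ref{t:pf} applies.

ii) The essential spectrum of $H(0)$ is $[P-4,P+4]$. A lowest eigenvalue below it is
simple, by the Perron--Frobenius theorem. So if $H(0)\ge0$, its second min-max value is
positive. This is an open condition on the data. Where it holds, either $H(0)\ge0$ and
Theorem~\ref{t:global} applies, or $H(0)$ is invertible with exactly one negative
eigenvalue and i) applies. Thus $\{H(0)\ge0\}$ is open and closed in the set of data
with a global solution. It is connected, because it is convex in the coordinates
$(h^0,h^0p^0)$.

iii) Increasing $p^0$ preserves $H(0)\ge0$, so one direction follows from
Theorem~\ref{t:global}. Conversely, suppose that $H(0)$ is not nonnegative. After a
translation, $V$ is supported in a finite subset of $s\ge1$. Replace $p^0_x$ by
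$p^0_x+\kappa/h^0_x$ on this subset. The operator becomes nonnegative for
$\kappa\ge\|V\|$, and the least $\kappa$ for which it is nonnegative is positive. By
ii), slightly smaller values of $\kappa$ give blow-up.
\end{proof}

For example, if only one site is perturbed, then $\det M_x\le0$ and $V$ has at most one
negative eigenvalue. The second min-max value of $H(0)$ is then positive, so the solution
is global exactly when $H(0)\ge0$. In particular, take $Q(0)=0$ and
$\dot Q(0)=P+c\,\delta_x$. The solution is global if and only if
\[
c\ \ge\ -\frac1{\langle\delta_x,G\delta_x\rangle}=-\frac{\pi P}{2\,{\bf K}(4/P)},
\]
where ${\bf K}(k)$ is the complete elliptic integral of the first kind with modulus $k$.

We remark that Theorem~\ref{t:sharp} does not decide every case. It leaves open the data
for which $H(0)$ has a positive even number of negative eigenvalues, or has both a
negative eigenvalue and a kernel. For these data, and for $P\le4$, our only necessary
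and sufficient criterion is the positivity of the Pfaffian (\ref{tau}).

\section{A nonsingular solution of rational type}

Localized solutions with algebraic tails can be global even when $H$ is indefinite. The
following example is modelled on the lumps of the BKP equation \cite{GN}. Take $P=4$ in
(\ref{sol}) and
\begin{equation}\label{lump}
\tau=\xi^2+\eta^2-\frac{225}{256},\qquad \xi=\frac{2j+3s}4-2t,\qquad \eta=s-j .
\end{equation}
The shifts $N$ and $E$ add $(\frac34,1)$ and $(\frac12,-1)$ to $(\xi,\eta)$. With
$g=\eta-\frac{11}2\xi$, we have the polynomial identities
\[
\begin{gathered}
\dot\tau_N\tau_S-\tau_N\dot\tau_S+4(\tau_N\tau_S-\tau_E\tau_W)=g_E\tau_W-g_W\tau_E,\\
\dot g\tau-g\dot\tau=\tau_{NE}\tau_{SW}-\tau_{NW}\tau_{SE}.
\end{gathered}
\]
Both sides of the first equal $\frac72(\xi^2-\eta^2)-24\xi\eta-\frac{1425}{512}$. Both
sides of the second equal $11(\eta^2-\xi^2-\frac{225}{256})+4\xi\eta$. The first identity
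says that $p=4+(g/\tau)_E-(g/\tau)_W$ at sites. The second says that
$\frac d{dt}(g/\tau)=\alpha_S(h_E-h_W)$ at faces. Together they give (\ref{chain}), so
(\ref{lump}) defines a solution of (\ref{toda}).

As a function on the plane, $\tau$ is negative inside a moving ellipse. However, $\eta$
is an odd integer at the centre of every face, so $\tau\ge31/256$ there for all real $t$:
the ellipse travels between two rows of face centres and never meets them. Unlike the
rational solution of \cite{SND}, this solution is therefore nonsingular. It moves along
the $m$-axis with speed $8/5$. At distance $R$ from its centre, $Q-4t=O(R^{-1})$, while
$C-1$ and $p-4$ are $O(R^{-2})$. At the origin and $t=0$ we find $p=-308/19$, so $H(0)$
is not nonnegative.

\end{document}
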